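\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Kodaira vanishing on Calabi-Yau fourfolds]{On the Kodaira vanishing theorem for Calabi-Yau fourfolds in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
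\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
We prove that Kodaira vanishing holds on every smooth projective fourfold with numerically trivial canonical divisor, once the characteristic exceeds a bound depending only on the Picard number. We assume neither a lifting nor a bound on the degree of the polarization.
\end{abstract}

\maketitle

\section{Introduction}

Vanishing theorems of Kodaira type fail in every positive characteristic. On Fano and Calabi-Yau varieties of a fixed dimension, one hopes to recover them when the characteristic is large. This has been achieved for log del Pezzo surfaces by Cascini, Tanaka, and Witaszek \cite{CTW} and by Arvidsson, Bernasconi, and Lacini \cite{ABL}, for log Calabi-Yau surfaces with standard coefficients by Kawakami \cite{Kaw}, and for threefolds of Fano type by Jiang \cite{Jia}. These proofs rest on the minimal model program together with boundedness, classification, or lifting to characteristic zero.

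For Calabi-Yau varieties of higher dimension, such inputs are missing. No boundedness theorem is known, even for Picard number one over $\mathbb{C}$, and there are non-liftable examples (\cite{Hir}, \cite{Sch}, \cite{AZ}, \cite{BCCO}). Kodaira vanishing is known when the variety lifts to $W_2(k)$ and has dimension at most $p$ (\cite{DI}), or when it is quasi-$F$-split (see \cite{Pet}). Without such assumptions, the question was raised for threefolds by Takayama \cite{Tak}, and the standard methods concern $H^1(X,\sO_X(-L))$ (see \cite[II.6]{Kol} and \cite{KT}).

In this paper, we prove the full vanishing theorem in dimension four. By a \textit{Calabi-Yau variety}, we mean any smooth projective variety $X$ over an algebraically closed field with $K_X\equiv 0$.

\begin{theo}\label{thm:A}
For every $\rho\in\Z_{>0}$, there is an integer $p(\rho)$ such that the following holds.
Let $X$ be a Calabi-Yau fourfold of Picard number at most $\rho$ in characteristic $p>p(\rho)$, and let $L$ be an ample divisor on $X$. Then
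\[
H^i(X,\sO_X(K_X+L))=0
\]
for all $i>0$.
\end{theo}

\begin{rem}
The pairs $(X,L)$ in Theorem \ref{thm:A} do not form a bounded family, so the theorem cannot be obtained by spreading out from characteristic zero. The bound $p(\rho)$ is not effective. We expect that it can be chosen independently of $\rho$, but we do not prove this. For fourfolds, the Picard number enters only in Lemma \ref{lem:cluster} (2). We do not treat singular varieties or boundaries.
\end{rem}

Theorem \ref{thm:A} follows from a vanishing theorem of Akizuki-Nakano type, which also holds in higher dimension when the Picard number is one.

\begin{theo}\label{thm:B}
Let $n\geq 4$ and $\rho\geq 1$ be integers with $n=4$ or $\rho=1$. There is an integer $p(n,\rho)$ such that, for every Calabi-Yau $n$-fold $X$ of Picard number at most $\rho$ in characteristic $p>p(n,\rho)$ and every ample divisor $L$, we have
\[
H^i(X,\Omega_X^j(-L))=0\ \text{ for } i+j\leq 2,\qquad\text{and}\qquad H^3(X,\sO_X(-L))=0.
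\]
\end{theo}

\begin{rem}\,
\begin{enumerate}
\item The essential group is $H^1(X,\Omega^1_X(-L))$, which governs $H^3(X,\sO_X(-L))$. On K3 surfaces this group was analyzed by Totaro \cite{Tot}. He showed that it can be nonzero for arbitrarily large $L^2$, because of special singular fibers of elliptic fibrations. Such fibers are the last case that we have to exclude (Proposition \ref{prop:curves}).
\item Several ideas come from earlier work. Lemma \ref{lem:Serre} is in the spirit of the Frobenius amplitude of Arapura and Keeler \cite{Ara}. Lemma \ref{lem:fibration} is a variant of the quotient of Campana and Koll\'ar-Miyaoka-Mori \cite[IV.4]{Kol}. Lemma \ref{lem:jets} (1) is the Wronskian argument found in \cite{Ete}. Lemma \ref{lem:threshold} adapts an idea of Cao \cite{Cao}, using the trace method of Musta\c{t}\u{a} and Schwede \cite{MS}.
\end{enumerate}
\end{rem}

\subsection{Sketch of proof of Theorem \ref{thm:B}}
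We describe the case $n=4$.

\textbf{Step 1:} A uniform multiple of $L$ embeds $X$ with equations of bounded degree. Thus $X$ is locally bounded, although $L^4$ is not. The Cartier isomorphism reduces the theorem to showing that every $\eta\in H^1(X,\Omega_X^1(-L))$ is zero, together with two easier statements on global sections.

\textbf{Step 2:} Take a sequence of counterexamples with $p\to\infty$. The subvarieties of bounded degree define a rational fibration of $X$, whose fibers have some dimension $d$. If $d=4$, then we conclude by characteristic zero.

\textbf{Step 3:} If $d<4$, we show that $\eta$ is the class of a polar part along a divisor $D$ covered by curves of bounded degree. For $d=0$, we use determinants of weighted jet bundles to show that $T_X$ is almost nef away from these curves. For $d>0$, we use a slope estimate on the base of the fibration.

\textbf{Step 4:} The components of $D$ are themselves fibered by bounded varieties. We apply a maximum principle to the order of the pole. If the fibers have dimension at least two, this contradicts Bogomolov-Sommese vanishing in characteristic zero. If they are curves, it contradicts the residue theorem.

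\begin{notation}
Varieties are integral. We use the following notation.
\begin{itemize}
\item $\Fr$: the absolute Frobenius morphism. We write $q=p^e$.
\item $\epsilon(H,x)=\inf_{C\ni x} H\cdot C/\mult_xC$: the Seshadri constant.
\item $\mu_{\min}(G)$, for a vector bundle $G$ on a smooth projective curve: the largest $t$ such that the twist of $G$ by a class of degree $-t$ is nef. We set $\mu_{\max}(G)=-\mu_{\min}(G^*)$. Both are additive in tensor products.
\item $\widetilde{W}$: the normalization of a variety $W$.
\end{itemize}
We often omit pullbacks of divisors from the notation. By \textit{duality of cones}, we mean that a divisor class on a smooth projective variety is pseudo-effective if and only if it is nonnegative on all covering families of curves (\cite{BDPP}, and \cite[Theorem 2.22]{FL} in any characteristic).
\end{notation}

\section{Preliminaries}

\subsection{Uniform bounds}
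In this subsection, $X$ is a Calabi-Yau variety of dimension $n\geq 2$ in any characteristic $p>0$.

\begin{lem}\label{lem:Serre}
There is $m_1>0$, depending only on $n$, such that if $A$ is very ample and $M-m_1A$ is nef, then $H^i(X,\Omega_X^j(M))=0$ for all $i>0$ and all $j$.
\end{lem}
\begin{proof}
Call a vector bundle $G$ \textit{$F$-acyclic} if $H^i(X,G\otimes\Fr^e_*\omega_X^{1-q})=0$ for $i>0$ and $e\gg0$. Ample line bundles are $F$-acyclic by Fujita vanishing. If $G_{n-1}\to\cdots\to G_0\to G\to 0$ is an exact sequence of vector bundles with all $G_i$ $F$-acyclic, then $G$ is $F$-acyclic.

Put $H=(n+1)A$. For $e\gg 0$, the sheaf $\Fr^e_*\omega_X^{1-q}\otimes\sO_X(H)$ is $0$-regular, hence globally generated. The trace maps its sections onto a base point free subspace of $H^0(X,\sO_X(H))$. These subspaces decrease with $e$, so they stabilize. Choosing $n+1$ sections without common zeros in the stable subspace, we obtain an exact sequence
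\[
0\to R\to\sO_X(-H)^{\oplus n+1}\to\sO_X\to 0
\]
whose last map factors through $\Fr^e_*\omega_X^{1-q}$ for every $e$. Hence $H^i(X,G)$ injects into $H^{i+1}(X,G\otimes R)$ whenever $G$ is $F$-acyclic and $i>0$. The Koszul complex resolves $R$ by sums of $\sO_X(-lH)$ with $2\leq l\leq n+1$. So if $G(-lH)$ is $F$-acyclic for $0\leq l\leq n^2$, then
\[
H^i(X,G)\hookrightarrow H^{i+n}(X,G\otimes R^{\otimes n})=0\quad\text{for } i>0.
\]

It remains to resolve $\Omega^j_X$, for $n$ steps, by sums of line bundles numerically equivalent to $-cA$ with $c$ bounded in terms of $n$. If $E$ is globally generated of rank $r$, take a surjection $\sO_X^{\oplus r+n}\to E$ with kernel $E'$. Then $E'\otimes\det E=\bigwedge^{n-1}E'^*$ is globally generated, with determinant $(\det E)^{n-1}$. We iterate this construction, starting from $E=\Omega^j_X(2jA)$, and use $K_X\equiv0$.
\end{proof}

We call a very ample divisor $A$ \textit{good} if $X\subset\PP(H^0(X,\sO_X(A)))$ is cut out as a scheme by forms of degree $n+2$. If $A_0$ is very ample, then $(m_1+n)A_0$ is good. Indeed, $\sO_X$ is $(m_1+n)$-regular with respect to $A_0$, so this embedding is projectively normal, and its ideal sheaf is then $(n+2)$-regular by Lemma \ref{lem:Serre}.

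Since $T_X\otimes\omega_X=\Omega_X^{n-1}$, we have an inclusion of a subbundle
\begin{equation}\label{eq:cot}
\Omega_X^1\subset\omega_X(2(n-1)A)^{\oplus 2n}.
\end{equation}
Composing with the conormal map of a prime divisor $W$, we get
\begin{equation}\label{eq:conormal}
W\cdot C\geq-2(n-1)A\cdot C\quad\text{for every curve } C\not\subset\operatorname{Sing}W.
\end{equation}
For a subvariety $G\subset X$, let $G^{[s]}$ be the common zero scheme of the sections of $\sO_X(A)$ having multiplicity at least $s$ along $G$. Degrees are taken with respect to $A$.

\begin{lem}\label{lem:local}
Let $A$ be good. Then $G^{[s]}$ contains every subvariety of degree less than $s$ that meets $G$. It is cut out by forms of degree $n+2$ in a linear space whose dimension is bounded in terms of $n$, $s$, and $\deg G$.
\end{lem}
\begin{proof}
The first assertion holds because the multiplicity of a proper hyperplane section at a point is at most its degree. The sections of multiplicity at least $j$ along $G$, modulo those of multiplicity at least $j+1$, inject into $H^0(G,\Sym^j\Omega^1_X(A)|_G)$. By \eqref{eq:cot}, the dimension of this space is bounded in terms of $n$, $j$, and $\deg G$. This gives the second assertion.
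\end{proof}

\begin{lem}\label{lem:multiple}
There is $m_2$, depending only on $n$, such that for every ample divisor $L$, some $mL$ with $0<m\leq m_2$ is good, and $aL$ is very ample for all $a\geq m_2$.
\end{lem}
\begin{proof}
By \cite{MS}, if $H$ is ample and $\epsilon(H,x)>2n$ for all $x$, then $K_X+H$ is very ample. Let $l>0$ be the least integer with $\epsilon(lL,x)>2n$ for all $x$. Then $lL$ is very ample, and $A=(m_1+n)lL$ is good. Suppose that $l>1$. Then there is a point $x$ with $\epsilon(A,x)<s:=4n(m_1+n)+1$. This point is not isolated in $x^{[s]}$. By Lemma \ref{lem:local}, $X$ contains a curve $C$ with $A\cdot C$ bounded in terms of $n$. As $l\leq A\cdot C$, the first assertion follows. The second follows from Lemma \ref{lem:Serre} and regularity.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $n\geq4$ and $p\geq m_1m_2$, and let $L$ be ample. If
\begin{equation}\label{eq:three}
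H^0(X,\Omega^1_X(-L))=H^0(X,\Omega_X^2(-L))=H^1(X,\Omega_X^1(-L))=0,
\end{equation}
then $H^i(X,\sO_X(-L))=0$ for $i\leq3$.
\end{prop}
\begin{proof}
The Cartier isomorphism gives a spectral sequence
\[
E_2^{i,j}=H^i(X,\Omega_X^j(-L))\Longrightarrow\mathbb{H}^{i+j}(X,\Fr_*\Omega_X^\bullet\otimes\sO_X(-L)).
\]
By Lemmas \ref{lem:Serre} and \ref{lem:multiple} and Serre duality, $H^i(X,\Omega^j_X(-pL))=0$ for $i<n$. So the abutment vanishes in degrees less than $n$. For $i\leq 3$, no differential leaves $E^{i,0}$, and those arriving there start at the groups in \eqref{eq:three}.
\end{proof}

\subsection{Bounded objects}\label{subsec:bounded}
From now on, we fix a sequence of Calabi-Yau $n$-folds $X$ with ample divisors $L$, where $n\geq4$, over countable algebraically closed fields $k$ whose characteristics tend to infinity. We fix a nonprincipal ultrafilter on the set of indices and suppress the index. Every object stands for a sequence, and every assertion is meant for almost all indices.

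A \textit{constant} does not depend on the index. A real number is \textit{bounded} if its absolute value is less than some constant, and \textit{negligible}, or $o(1)$, if it is less than every positive constant. A bounded integer is a constant and is smaller than $p$. We fix a good divisor $A=mL$ with $m$ constant.

A projective scheme over a field $K$, together with finitely many sheaves and morphisms, is \textit{bounded} if it is a fiber of one fixed family of finite type over $\Z$. It then has a \textit{model} over the ultraproduct of the fields $K$, which has characteristic zero. Constructible properties pass between the object and its model, and constructions made on the model, such as normalization, spread out. In particular, reduced bounded schemes are geometrically reduced, bounded finite morphisms are separable and tame, and bounded derivations lift to normalizations. A regular bounded scheme is smooth, because its non-smooth locus would contain a closed point of bounded degree, hence a separable one.

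A geometrically reduced closed subscheme of $X$ of bounded total degree is bounded, by the theory of Chow forms. The restrictions of $L$ and $\Omega^1_X$ to it are bounded as well, by Lemma \ref{lem:multiple} and \eqref{eq:cot}. If $G$ is a bounded subvariety and $s$ is a constant, then $G^{[s]}$ is bounded by Lemma \ref{lem:local}.

\begin{lem}\label{lem:transfer}
Let $F$ be a bounded smooth variety over an algebraically closed field.
\begin{enumerate}
\item[\textup{(1)}] Let $N_1,\dots,N_l$ be bounded divisors and $c_1,\dots,c_l$ real constants. If a divisor $\sum(c_j+o(1))N_j$ is pseudo-effective, then $\sum c_jN_j$ is pseudo-effective on $F$ and on its model.
\item[\textup{(2)}] Let $\dim F\geq2$, let $B$ be a bounded simple normal crossing divisor, and let $H$ be a bounded ample $\Q$-divisor. Then there is no invertible subsheaf $M\subset\Omega^1_F(\log B)$ with $M-H$ pseudo-effective.
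\end{enumerate}
\end{lem}
\begin{proof}
(1) A covering family of curves on the model spreads out. So $\sum c_jN_j$ is pseudo-effective on the model, by duality of cones. Pseudo-effectivity specializes in smooth projective families.

(2) We may saturate $M$. Its degree is nonnegative, so it is bounded by Grothendieck's lemma on saturated subsheaves. By (1), it is big on the model. This contradicts Bogomolov-Sommese vanishing, which says that an invertible subsheaf of $\Omega^1(\log B)$ in characteristic zero has Iitaka dimension at most one \cite[Corollary 6.9]{EV}.
\end{proof}

\subsection{Fibrations by bounded subvarieties}
Fix an uncountable algebraically closed field $\K\supset k$. A \textit{very general point} of a $k$-variety is a $\K$-point over its generic point. All such points are conjugate under $\operatorname{Aut}(\K/k)$. Bounded subvarieties of $X$ are allowed to be defined over $\K$.

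\begin{lem}\label{lem:fibration}
Let $W\subset X$ be a $k$-subvariety and $x\in W$ a very general point. Suppose that every bounded subvariety through $x$ lies in $W$. Let $F$ be one of maximal dimension, and put $f(W)=\dim F$.
\begin{enumerate}
\item[\textup{(1)}] Every bounded subvariety through $x$ lies in $F$.
\item[\textup{(2)}] Let $T_W$ be the closure over $k$ of $[F]$ in the Hilbert scheme. The universal family over $T_W$ maps birationally to $W$.
\item[\textup{(3)}] Let $G$ be a bounded subvariety meeting $F$. Then $[F]$ is isolated among the points of $T_W$ whose member meets $G$. In particular, $[F]$ is algebraic over any field of definition of $G$.
\end{enumerate}
\end{lem}
We call the conjugates of $F$ the \textit{very general fibers} of $W$.
\begin{proof}
(1) Let $y\in F$ be generic over an algebraically closed field of definition of $F$, and let $G\ni y$ be bounded. Then $G$ lies in a component of $F^{[s]}$ for some constant $s$. This component contains $y$, hence $F$, and so it equals $F$. Since $y$ is conjugate to $x$, (1) follows.

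(2) For a large constant $s$, the variety $F$ is the only component through $x$ of the bounded $k(x)$-scheme $x^{[s]}$. Hence $k([F])\subset k(x)$. An automorphism sending $y$ to $x$ preserves $F$ by (1), so $x$ is generic on $F$ over $k([F])$. Thus the universal family has function field $k(x)$.

(3) Otherwise the members over a curve through $[F]$ sweep out a variety of dimension $f(W)+1$ that contains $F$ and lies in $G^{[s]}$ for some constant $s$. This contradicts maximality.
\end{proof}

We apply this to $W=X$ and put $d=f(X)$. Let $Z$ be the normalization of $T_X$, let $\pi\colon X'\to Z$ be the flat universal family, and let $\nu\colon X'\to X$ be the birational projection. By (3) and Zariski's main theorem, $\nu$ is an isomorphism over a neighborhood of $F$. So there are dense open sets $X^\circ\subset X$ and $Z^\circ\subset Z$ with $\pi^{-1}(Z^\circ)=\nu^{-1}(X^\circ)\cong X^\circ$. The generic fiber is regular and bounded. Therefore $F$ is smooth, its normal bundle is trivial, and $K_F\equiv0$. By (3) again, every bounded subvariety meeting $F$ lies in $F$, so that
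\begin{equation}\label{eq:isolated}
F\text{ is a connected component of }(F^{[s]})_{\red}\text{ for every constant }s>0.
\end{equation}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

Let $\eta\in H^1(X,\Omega^1_X(-L))$, and let
\[
0\to\Omega_X^1(-L)\to V\to\sO_X\to0
\]
be the corresponding extension. Suppose that we are given a rational splitting. Subtracting local regular splittings, we get local rational sections $u_\alpha$ of $\Omega^1_X(-L)$, whose differences are regular and represent $\eta$. We call $u=(u_\alpha)$ a \textit{polar part} for $\eta$ and denote its divisor of poles by $D$. If $D=0$, then $\eta=0$.

\subsection{The case $d=0$}
We first show that large Seshadri constants force positivity of differential forms.

\begin{lem}\label{lem:jets}
Let $H$ be an ample Cartier divisor on a normal projective variety $Y$ of dimension $r$, and let $y$ be a smooth point with $\epsilon(H,y)>s>0$, where $s\in\Z$.
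\begin{enumerate}
\item[\textup{(1)}] A positive multiple of $K_Y+\frac{r+1}{s}H$ is effective.
\item[\textup{(2)}] Let $Y$ be Calabi-Yau and $r\geq2$. For $e\gg0$, there is a line bundle $N\equiv bH$ with $0\leq b\leq cq/s$ such that $\Fr^{e*}T_Y\otimes N$ is generated at $y$ by global sections. Here $c$ depends only on $r$.
\end{enumerate}
\end{lem}
\begin{proof}
For $l\gg 0$, the divisor $lH$ generates jets of order $t=sl$ at $y$. On the smooth locus, the determinant of this jet bundle is $\binom{t+r}{r}(lH+\frac{t}{r+1}K_Y)$. This proves (1).

For (2), let $0\to S\to\Omega^1_Y\to\sO(\xi)\to0$ be the tautological sequence on $\PP(\Omega_Y^1)$. In the pullback of the algebra of jets, let $\m$ be the augmentation ideal and let $\mathfrak{n}\subset\m$ be the preimage of $S\subset\m/\m^2$. The quotient $J_t$ by $\sum_{i+2j\geq t}\m^i\mathfrak{n}^j$ is a vector bundle. It is filtered with graded pieces $\sO(i\xi)\otimes\Sym^jS$ for $i+2j<t$. We have $c_1(S)\equiv-\xi$. Weighted by rank, the averages of $i$ and of $j/(r-1)$ are asymptotic to $t/(r+1)$ and $t/(2r+2)$. Hence
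\[
\det(J_t(lH))\equiv\beta\xi+\beta'H,\qquad\beta>0,\qquad\beta'/\beta\to(2r+2)/s\quad(l\to\infty).
\]
This line bundle is generated along the fiber over $y$, because $J_t(lH)$ is. Fix $l$ with $\beta'/\beta\leq(2r+3)/s$. We obtain twisted global sections of $\Sym^\beta\Omega_Y^1$ such that $\Sym(\Omega^1_Y|_y)$ is a finite module over the algebra generated by their values. Module generators lift to sections after a fixed twist. So $\Sym^j\Omega_Y^1$ is generated at $y$ after a twist of numerical class $(\frac{2r+3}{s}j+O(1))H$.

The relative Frobenius trace of $\PP(\Omega^1_Y)\to Y$ gives a surjection
\[
\Sym^{q(r+1)-r}\Omega^1_Y\otimes\omega_Y\to\Fr^{e*}(\Omega_Y^1\otimes\omega_Y).
\]
We conclude by taking the $(r-1)$-th exterior power.
\end{proof}

\begin{prop}\label{prop:d=0}
Suppose that $d=0$. Then $H^0(X,\Omega^j_X(-L))=0$ for all $j$. Moreover, $\eta$ has a polar part such that $\epsilon L-D$ is big for every constant $\epsilon>0$, and every $\K$-point of $D$ lies on a bounded curve.
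\end{prop}
\begin{proof}
Fix a constant $0<\epsilon<1/(2n+2)$. Let $x$ be a $\K$-point lying on no bounded curve, for instance a very general point. Then $x$ is isolated in $x^{[s]}$, and so $\epsilon(A,x)\geq s$, for every constant $s$. For $e\gg0$, Lemma \ref{lem:jets} gives a map
\[
\phi\colon\Fr^{e*}\Omega^1_X\to N^{\oplus n},\qquad N\equiv bL,\quad 0\leq b\leq\epsilon q,
\]
that is an isomorphism at $x$. Taking $x$ very general, we get $\mu_{\max}(\Omega^1_X|_C)\leq\epsilon L\cdot C$ for a very general complete intersection curve $C$. This proves the first assertion.

By Lemma \ref{lem:Serre} and duality, $H^1(X,N(-qL))=0$. So $\phi$ extends to a map $\Fr^{e*}V\to N(-qL)^{\oplus n}$. Its kernel is a saturated subsheaf $\sO_X(-D_e)$, which defines a rational splitting of $\Fr^{e*}V$. By Cramer's rule, $D_e\leq\Div(\det\phi)\equiv nbL$.

The quotient by $\sO_X(-D_e)$ embeds in $\Fr^{e*}\Omega^1_X(D_e-qL)$. The canonical connection therefore gives an $\sO_X$-linear map
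\[
\sO_X(-D_e)\to\Fr^{e*}\Omega^1_X(D_e-qL)\otimes\Omega^1_X.
\]
It is zero by slopes on $C$, since $(2n+2)\epsilon<1$. By Cartier descent, the subsheaf comes from $\Fr^{(e-1)*}V$. Repeating this, we obtain a rational splitting of $V$ with divisor of poles $D=D_e/q$. Thus $x\notin D$, and $n\epsilon L-D$ is pseudo-effective.

Two splittings obtained in this way differ by a section of $\Omega^1_X(D+D'-L)$, which is zero by the same slope estimate. So the splitting is independent of $x$ and $\epsilon$, and it is defined over $k$. The proposition follows.
\end{proof}

\subsection{The case $0<d<n$}
In this subsection, we assume $0<d<n$ and prove that $\eta$ vanishes on the generic fiber of $\pi$.

Let $\sF\subset T_X$ be the saturated subsheaf tangent to the fibers, and write $\det\sF=\sO_X(-K_\sF)$. It defines a section $\Pi$ of $\bigwedge^dT_X(K_\sF)$ without zeros in codimension one. Local sections of $\sF$ preserve the prime ideal of $X'\subset X\times Z$. Hence they act on every base change of $X'\to Z$.

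\begin{lem}\label{lem:leading}
Let $c\colon B\to X'$ be a morphism from a normal variety, whose image meets a very general fiber. Let $\pi_B\colon X'\times_ZB\to B$ be the projection. Let $G$ be a vector bundle on $X$ that is bounded on the very general fiber. Then $\pi_{B*}G$ has a filtration of bounded length whose $j$-th graded piece injects into
\[
c^*\bigl(G\otimes(\textstyle\bigwedge^{d-1}T_X(K_\sF))^{\otimes j}\bigr).
\]
\end{lem}
\begin{proof}
Filter by the order of vanishing at the point of the generic fiber given by $c$. These orders are bounded. Contraction with $\Pi$ gives a generically surjective map $\Omega_X^{d-1}(-K_\sF)\to\sF$. Apply $j$ of the resulting vector fields to a section of order at least $j$, and restrict along $c$. The result is regular, multilinear in the fields, and independent of the trivialization of $G$. Since $j<p$, it vanishes for all choices of fields only if the order exceeds $j$.
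\end{proof}

\begin{lem}\label{lem:KF}
For every constant $\epsilon>0$, the divisor $\epsilon A-K_\sF$ is big.
\end{lem}
\begin{proof}
Fix a constant $j$ larger than the Gotzmann number of the fibers. Then $Q=\pi_*\sO_{X'}(jA)$ is a vector bundle generated by $H^0(X,\sO_X(jA))$, it commutes with base change, and $\Theta=\det Q$ is ample. Consider the sections $\sigma t^{j-1}\wedge\sigma_2\wedge\cdots$ of $\Theta$, where $\sigma$ and $t$ are sections of $A$, and $\sigma$ has multiplicity at least $s$ along $F$. They vanish to order at least $s$ at $z=[F]$. By \eqref{eq:isolated}, $z$ is an isolated common zero. So $\epsilon(\Theta,z)\geq s$ for every constant $s$, and $K_Z+\epsilon\Theta$ has an effective multiple for every rational constant $\epsilon>0$, by Lemma \ref{lem:jets} (1).

Put $\overline\Theta=\nu_*\pi^*\Theta$. By flatness, every prime divisor of $X$ maps onto $Z$ or onto a divisor of $Z$. So top forms on $Z$ pull back to sections of $K_X-K_\sF$, and $\epsilon\overline\Theta-K_\sF$ is pseudo-effective.

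Now apply Lemma \ref{lem:leading} to $G=\sO_X(jA)$ and to the open set $B\subset X$ over which $\nu$ is an isomorphism. Taking determinants and using \eqref{eq:cot}, we find constants $c_1,c_2\geq0$ such that $c_1A+c_2K_\sF-\overline\Theta$ is pseudo-effective. Hence $\epsilon c_1A-(1-\epsilon c_2)K_\sF$ is pseudo-effective, and the lemma follows.
\end{proof}

Fix a very general fiber $F'$. Let $\widehat X$ be the blow-up of $X$ along $F'$, and let $E$ be the preimage of $F'$. Let $\tau$ be the largest number such that $L-\tau E$ is pseudo-effective. It is unbounded, because $F'^{[s]}\neq X$ for every constant $s$. Choose a rational $\tau'\in(\tau-1,\tau)$ and an effective $\Gamma\sim_\Q L-\tau'E$. By duality of cones, there is a covering family of curves $C\subset\widehat X$ with
\begin{equation}\label{eq:curve}
L\cdot C<(\tau+1)E\cdot C.
\end{equation}
We choose a very general fiber $F\neq F'$ not contained in $\Gamma$, and a member $C$ meeting $F$.

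\begin{lem}\label{lem:threshold}
There is a constant $a_0$ with the following property. For every constant $a\geq a_0$, there is an integer $b\geq(a-o(1))\tau$ such that $aL-bE$ separates all subschemes of $X$ of length two supported on $F$.
\end{lem}
\begin{proof}
Let $\sigma$ be the supremum of the rational numbers $t\geq0$ such that the stable base locus of $L-tE$ misses $F$. Choose such a $t>\sigma-1$. Let $Y\to\widehat X$ be the normalized blow-up of the base ideal of a divisible multiple, and let $P_t$ be the free part of $L-tE$ on $Y$. The multiplicities of $\Gamma$ at points of $F$ are at most $L\cdot A^{d-1}\cdot F$. So there is a rational constant $0<\delta<1$ with $\mult_x\delta\Gamma<1$ for all $x\in F$.

Let $a\geq a_0:=m(2n+3)+1$, let $0<\epsilon<1$ be a rational constant, and put
\[
b=\lfloor(a-\delta)(1-\epsilon)t+\delta\tau'\rfloor-n,\qquad N=aL-bE.
\]
On $Y$ we can write
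\[
N-K_{\widehat X}\sim_\Q P+\delta\Gamma+G,\qquad P\equiv(a-\delta)(\epsilon L+(1-\epsilon)P_t)-G',
\]
where $G$ and $G'$ are effective and disjoint from $F$, and $P-\frac{\epsilon}{2}L$ is ample. Let $C'$ be a curve through $x\in F$. If $C'\subset F$, then $P\cdot C'\geq(2n+3)\mult_xC'$. Otherwise \eqref{eq:isolated} gives $P\cdot C'\geq\frac{\epsilon s}{2m}\mult_xC'$ for any given constant $s$. Hence $\epsilon(P,x)\geq2n+3$.

By Serre vanishing, for $e\gg0$, the sections of
\[
K_{\widehat X}+q(N-K_{\widehat X})-\lceil q\delta\Gamma\rceil
\]
generate jets of order $(n+1)q$ at any two points of $F$ simultaneously. So they surject onto the $q$-th Frobenius thickening of any subscheme of length two supported on $F$. The trace $\Fr^e_*\omega_{\widehat X}(-\lceil q\delta\Gamma\rceil)\to\omega_{\widehat X}$ is surjective along $F$, since the multiplicities there are less than $q$. Therefore $N$ separates these subschemes.

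In particular $a\sigma\geq b$, which gives $\delta\sigma\geq(\delta-a\epsilon-o(1))\tau$. As $\epsilon$ is arbitrary, $\sigma=(1-o(1))\tau$. Thus $b\geq(a-a\epsilon-o(1))\tau$ for every $\epsilon$, and the largest admissible $b$ is as required.
\end{proof}

\begin{prop}\label{prop:d>0}
Suppose that $0<d<n$. Then $H^0(X,\Omega_X^j(-L))=0$ for all $j$, and $\eta$ has a polar part such that no component of $D$ dominates $Z$.
\end{prop}
\begin{proof}
The bundle $\Omega^j_X|_F$ is filtered by copies of the $\Omega_F^i$. We have $H^0(F,\Omega^i_F(-L))=0$ for $i<d$ by Akizuki-Nakano vanishing on the model, and for $i=d$ because $K_F\equiv0$. This proves the first assertion.

Let $B=\widetilde C$, and let $\pi_B\colon S=X'\times_ZB\to B$. The ideal of $F'$ pulls back to $\pi_B^*\sO_B(-\mathfrak{e})$, where $\deg\mathfrak{e}=E\cdot C$. Put $\theta=\tau E\cdot C$. Say that a vector bundle of bounded rank on $B$ has \textit{weight} $w$ if its $\mu_{\min}$ and $\mu_{\max}$ are both $(w+o(1))\theta$. We claim that $\pi_{B*}\sO_S(aL)$ and $\pi_{B*}(\Omega^1_X(aL)|_S)$ have weight $a$ for every large constant $a$.

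A section on $X$ vanishing to order $b$ along $F'$ gives a map from $\sO_B(b\mathfrak{e})$ to the direct image. Consider the two linear systems of Lemma \ref{lem:threshold} in degrees $a_0$ and $a_0+1$. The forms $\sigma_1d\sigma_2-\sigma_2d\sigma_1$ made from the first system generate $\Omega_X^1(2a_0L)$ along $F$. They vanish to order at least $(2a_0-o(1))\tau$ along $F'$. Since $F$ is bounded and both systems embed it, products of all these sections span $H^0(F,\sO_F(aL))$ and $H^0(F,\Omega_X^1(aL)|_F)$ for every large constant $a$. This proves the lower bounds in the claim.

By \eqref{eq:curve}, $L\cdot C\leq(1+o(1))\theta$, so the same forms give $\mu_{\min}(\Omega^1_X|_B)\geq-o(1)\theta$. This bundle has degree zero, so it has weight $0$. We also have $K_\sF\cdot C\leq o(1)\theta$ by Lemma \ref{lem:KF}. The upper bounds now follow from Lemma \ref{lem:leading}.

Let $H$ be a large constant multiple of $A$, and put $Q=\pi_{B*}\sO_S(H)$ and $G=\Omega^1_X(-L)|_S$. Consider the exact Koszul sequence
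\[
0\to G\to G(H)\otimes\pi_B^*Q^*\to G(2H)\otimes\pi_B^*\textstyle\bigwedge^2Q^*.
\]
The direct images $P_1$ and $P_2$ of the last two terms both have weight $-1$. The class $\eta$ defines a section of $R^1\pi_{B*}G$. Its image in $R^1\pi_{B*}G(H)\otimes Q^*$ is zero, because $H^0(X,\sO_X(H))$ generates $Q$ and $H^1(X,\Omega^1_X(H-L))=0$ by Lemma \ref{lem:Serre}. So it lies in a subsheaf of $\operatorname{Coker}(P_1\to P_2)$.

This section is torsion. Otherwise, if $P_1\to P_2$ has rank $l$, we would obtain a subsheaf of $P_2$ of rank $l+1$ and degree at least $(-l-o(1))\theta$, contradicting the weight of $P_2$. The sheaf $R^1\pi_*(\nu^*\Omega_X^1(-L))$ is locally free and commutes with base change near $[F]$. Hence $\eta$ vanishes on the generic fiber of $\pi$. A splitting of $V$ on that fiber gives the desired polar part.
\end{proof}

\subsection{The divisor of poles on a fourfold}
Until Subsection \ref{subsec:main}, we assume that $n=4$, that $d<4$, that the Picard number is at most a constant $\rho$, and that $\eta\neq0$. We take the polar part given by Proposition \ref{prop:d=0} or \ref{prop:d>0}, and we seek a contradiction.

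Let $W$ be a component of $D$. A bounded subvariety through a very general point of $W$ lies in $W$. Indeed, otherwise it contains a very general point of $X$, so it lies in a very general fiber of $X$, which is disjoint from $W$. Thus Lemma \ref{lem:fibration} applies to $W$. We denote a very general fiber by $F_W$. We have $f(W)\geq\max\{1,d\}$, by Proposition \ref{prop:d=0} or by specializing the fibers of $\pi$. Let $f\in\{1,2,3\}$ be the minimum of $f(W)$ over all components, and call $W$ \textit{minimal} if $f(W)=f$.

\begin{lem}\label{lem:small}
For every minimal component $W$, there are an effective $\Q$-divisor $\Gamma\geq W$ over $k$ and a negligible $\epsilon\geq0$ such that $\Gamma\equiv\epsilon A$ on $F_{W'}$ for every minimal $W'$.
\end{lem}
\begin{proof}
If $d=0$, this follows from Proposition \ref{prop:d=0}. If $f=3$, then $W$ is bounded, so $A-sW$ is effective for every constant $s$. Two cases remain.

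\textbf{The case $d=f=2$.} We claim that the rational map from $X$ to the Chow variety defined by $\pi$ is a morphism near $F_{W'}$. If not, infinitely many of the cycles $\pi^{-1}(z)$ pass through some $x\in F_{W'}$. They are connected and have bounded degree. By repeated use of Lemma \ref{lem:local}, their union lies in a bounded closed set. This union has dimension three and misses $X^\circ$. So it contains a bounded component $G$ of $X\setminus X^\circ$, which is defined over $k$. Applying Lemma \ref{lem:local} repeatedly starting from $G$, we see that $x$ lies in a bounded subvariety defined over $k$. As $\dim T_{W'}=1$, this contradicts Lemma \ref{lem:fibration} (3).

The morphism contracts $F_{W'}$, which is a component of one of the cycles. We take for $\Gamma$ the closure of the pullback of a hypersurface containing the image of $W$, and $\epsilon=0$.

\textbf{The case $d=1$.} The generic fiber has genus one. The discriminant of its Jacobian defines a rational section $\Delta$ of $12K_\sF$, with no zeros or poles on the generic fiber.

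Let $W_1$ be a prime divisor of $X$ over a prime divisor $T\subset Z$. The fiber over the generic point of $T$ has bounded degree. So the multiplicity $e_1$ of $W_1$ in it is less than $p$, and $k(W_1)/k(T)$ is separable. Adjoining an $e_1$-th root of a uniformizer of $\sO_{Z,T}$ and normalizing gives an \'etale extension of $\sO_{X,W_1}$ that is essentially smooth over the new base. Make a further base change, so that the generic fiber becomes an elliptic curve. We get a discrete valuation ring $\sO'$, essentially smooth over the base, whose relative derivations are generated by $\Pi$.

By the N\'eron mapping property, $\Spec\sO'$ maps to the N\'eron model. The N\'eron differential pulls back to $a\Pi^*$ with $a\in\sO'$, and $\Delta=\Delta_{\min}a^{12}(\Pi^*)^{12}$. Thus $\Delta$ is regular along $W_1$. If it is a unit there, then the reduction is good, and $\sO'$ is the local ring of the generic point of the special elliptic curve.

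By Lemma \ref{lem:KF}, there is a divisor $\Gamma\geq\frac{1}{12}\Div\Delta$ with $\Gamma\equiv\epsilon A$ and $\epsilon$ negligible. If the coefficient of $W$ in $\Gamma$ is not negligible, then a constant multiple of $\Gamma$ is as required. Suppose that it is negligible. Then $W\not\subset\Div\Delta$. Let $C\subset W$ be the component of a fiber of $\pi$ through a very general point of $W$. By \eqref{eq:conormal}, the nonnegative integer $\Div\Delta\cdot C$ is negligible. So $\Delta$ has no zero on $C$.

The components of the fibers have multiplicity less than $p$, so they are invariant under $\Pi$, and $\Pi$ lifts to $\widetilde C$. By the above, $\widetilde C$ is tamely covered by an elliptic curve on which $\Pi^{12}/\Delta$ has no zeros or poles. If $\Pi$ vanishes to order $b$ at a point of $\widetilde C$ with ramification index $e'$, this gives $e'b=e'-1$. Hence $b=0$ and $e'=1$. So $\widetilde C$ has genus one, and $\Pi$ has no zeros on it.

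It follows that an invariant ideal of colength less than $p$ on $\widetilde C$ is trivial. We apply this to the conductor and to the ideals of the other components of the fiber. We find that $C$ is smooth and supports the whole fiber. Therefore $D\cdot C=0$. The leading term of $u$ along $W$ is then a nonzero map $\sO_C(L-D)\to\Omega_X^1|_C$ from a line bundle of positive degree. It lands in the conormal bundle of $C$. This bundle is bounded and carries the Bott connection along $\Pi$. Since $\Omega^1_C$ is trivial, the connection preserves the maximal destabilizing subbundle. The degree of that subbundle is thus positive, bounded, and divisible by $p$, a contradiction.
\end{proof}

We say that a component $W'\neq W$ is \textit{adjacent} to a minimal component $W$ if it meets $F_W$.

\begin{lem}\label{lem:cluster}\,
\begin{enumerate}
\item[\textup{(1)}] Let $W$ be minimal, and let $y\in F_W$ lie on a component $W'$ of $D$, possibly $W$ itself. Then $W'$ is minimal. Only finitely many members of the family over $T_{W'}$ pass through $y$, and all are very general. In particular, adjacency is symmetric.
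\item[\textup{(2)}] A set of minimal components connected under adjacency has at most $\rho$ elements.
\item[\textup{(3)}] Let $\sW$ be a maximal such set. For $W,W'\in\sW$, the numbers $W'\cdot F_W\cdot A^{f-1}$ are bounded. There is a divisor $\Gamma$ as in Lemma \ref{lem:small} whose coefficients along $\sW$ are bounded and at least one.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $t\in T_{W'}$ correspond to a member through $y$. By Lemma \ref{lem:fibration} (3), $[F_W]$ is algebraic over $k(t)$. Hence $3-f\leq\operatorname{trdeg}_kk(t)\leq3-f(W')$, and equality holds throughout. Finiteness follows from the same lemma applied to $G=y$.

(2) For a divisor $P$, write $\deg_WP=P\cdot F_W\cdot A^{f-1}$. This is nonnegative if $P$ is a prime $k$-divisor other than $W$, and at least one if $P$ is adjacent to $W$. By \eqref{eq:conormal}, $\deg_WW\geq-c$ for a constant $c$.

Suppose that $W_0,\dots,W_\rho$ are distinct and form a connected set. By Lemma \ref{lem:small}, take $\Gamma\geq\sum W_i$ with all $\deg_{W_i}\Gamma$ negligible. A numerical relation among the $W_i$ gives nonzero effective divisors $P\equiv P'$, supported on $\sum W_i$, with no common component. Then $\deg_{W_i}P\geq0$ for all $i$. Let $t$ be maximal with $\Gamma'=\Gamma-tP\geq0$. Some $W_i$ has coefficient zero in $\Gamma'$. Since $\deg_{W_i}\Gamma'\leq o(1)$ for every $i$, if one $W_i$ has negligible coefficient in $\Gamma'$, then so do all the adjacent components. Hence all the $W_i$ do, and so they all occur in $P$. This contradicts $P'\neq0$.

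(3) Take $\Gamma\geq\sum_{W\in\sW}W$, with coefficients $c_W$. For adjacent $W$ and $W'$, we have $c_{W'}\deg_WW'\leq(c+1)c_W$. By symmetry and connectedness, the ratios $c_{W'}/c_W$ are bounded. So $\deg_WW'$ is bounded, and $-c\leq\deg_WW\leq o(1)$. Finally, divide $\Gamma$ by $\min c_W$.
\end{proof}

We fix $\sW$ and $\Gamma$ as in (3). A point of the scheme $X$ is \textit{horizontal} if it is the image of a point of some $F_W$ with $W\in\sW$. A point of a blow-up is horizontal if it lies over such a point. By (1), the only components of $D$ containing horizontal points are those in $\sW$. Moreover, the horizontal part of $\widetilde W$ is the normalized generic fiber over $T_W$, which is a bounded projective variety of dimension $f$.

\subsection{Fibers of dimension at least two}
We need a resolution of $D$ at the horizontal points, with bounded fibers.

\begin{lem}\label{lem:resolution}
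Let $f\geq2$. There is a composition $Y\to X$ of boundedly many blow-ups with the following properties. At horizontal points, $Y$ is smooth and the reduced preimage $B$ of $D$ has simple normal crossings. For every component $E$ of $B$ with horizontal points, these points form a bounded projective variety of dimension $f$ over a function field. The restrictions to it of $L$ and of all components of $B$ are bounded.
\end{lem}
\begin{proof}
If $f=3$, then $\bigcup_{W\in\sW}W$ is a bounded scheme with hypersurface singularities. Its model has a sequence of blow-ups with smooth centers that induces an embedded resolution in local embeddings \cite[Theorem 1.1 and \S1.1]{BM}. We spread out these centers and blow them up in $X$. This works because the completed local ring of a hypersurface determines its embedding in a smooth fourfold. The normal bundles of the centers are bounded, since $\Omega^1_X$ is bounded along $D$ there.

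Let $f=2$. We work only at horizontal points. Their local rings have dimension at most three, and we speak of points, curves, and surfaces accordingly. A regular curve is projective over a function field, since by Lemma \ref{lem:fibration} (3) all the fibers through its generic point have the same algebraically closed field of definition.

Call a regular model $Y$ \textit{admissible} if the normalizations $\widetilde E$ of the components of $B$ are boundedly many bounded surfaces, on which $\Omega^1_Y$ and all the $\sO_Y(E')$ are bounded. By Lemma \ref{lem:cluster}, $X$ is admissible. On an admissible model, the jets of constant order of the equations of the $E'$ restrict to sections of bounded vector bundles on $\widetilde E$. Thus the Jacobian ideals are bounded on $\widetilde E$, and $B$ has bounded multiplicities. Also, the locus where $B$ fails to have simple normal crossings consists of boundedly many bounded curves and points.

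Blowing up a bounded point or a bounded regular curve preserves admissibility. Indeed, the exceptional divisor is the projectivization of a bounded bundle. Each strict transform meets it in the zero divisor of a leading form, which is bounded. The resulting intersection numbers bound the integral closure of the ideal of the center on each $\widetilde E$, and hence its normalized blow-up.

Let $\Sigma$ be a curve in the singular locus of $B$. We first make it regular. At its generic point, the Jacobian ideal of $B$ has bounded colength. Adjoin first derivatives to this ideal as long as its order there is at least two, and afterwards adjoin $2\times2$ Jacobian minors. After boundedly many steps, we get an ideal $J$ that defines $\Sigma$ generically. The $2\times2$ Jacobian minors of $J$ are polynomials in jets of constant order, so they generate a nonzero bounded ideal on $\widetilde\Sigma$. Hence $\Sigma$ has boundedly many singular points, and for each branch there are $g_1,g_2\in J$ such that $dg_1\wedge dg_2$ has bounded order along it.

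At a singular point of $\Sigma$, we may arrange that $\mult g_1+\mult g_2\geq3$. When we blow up this point and pass to strict transforms, the form is divided by at least the cube of the exceptional equation, while the change of frame contributes at most its square. So the order drops. Thus boundedly many blow-ups make $\Sigma$ regular, and we may then blow it up.

At the generic points of its singular curves, $B$ is a plane curve singularity with bounded Jacobian colength. After boundedly many repetitions, $B$ therefore has simple normal crossings outside boundedly many closed points. At such a point, write the completed local ring as $\kappa[[x_1,x_2,x_3]]$. The Jacobian ideals expressing smoothness and transversality of the components contain a constant power of the maximal ideal. Take the ultraproduct of the fields $\kappa$, and of the equations coefficient by coefficient. We obtain a divisor in a power series ring of characteristic zero, with simple normal crossings on the punctured spectrum. It can be resolved by blowing up regular centers over the closed point \cite{Tem}. Smoothness and transversality of the strict transforms depend only on a finite jet of the equations. So the same blow-ups resolve $B$.
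\end{proof}

On a model $Y$ where $B$ has normal crossings at the horizontal points, we use the following notation. The index $E$ runs over the components of $B$ with horizontal points, and $F_E$ is the geometric generic fiber of $\widetilde E$. Let $h_E\geq0$ be the order of the pole of $u$ along $E$ as a section of $\Omega^1_Y(\log B)(-L)$, and put $h=\sum h_EE$. If $h_E>0$, then the leading terms of the $u_\alpha$ glue to a nonzero map
\begin{equation}\label{eq:leading}
\sO_{F_E}(L-h)\to\Omega^1_Y(\log B)|_{F_E}.
\end{equation}
The target is filtered by a trivial bundle (forms from the base), the logarithmic cotangent bundle of $F_E$, and $\sO_{F_E}$ (the residue along $E$).

We have $h\neq0$. Otherwise $u$ has a logarithmic pole along $W\in\sW$, and its residue is a nonzero section of $-L$ on a variety birational to $F_W$, which is impossible.

The coefficients of the pullback of $\Gamma$ along the $E$ are bounded, since $\Gamma$ has bounded multiplicities at horizontal points. Let $\gamma_E\geq1$ be their limits along the ultrafilter, and put $\gamma=\sum\gamma_EE$. The remaining part of $\Gamma$ restricts to an effective divisor on each $F_E$. So Lemma \ref{lem:transfer} (1) shows that
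\begin{equation}\label{eq:gamma}
-\gamma|_{F_E}\text{ is pseudo-effective for every }E.
\end{equation}

\begin{prop}\label{prop:surfaces}
The case $f\geq2$ does not occur.
\end{prop}
\begin{proof}
Take $Y$ as in Lemma \ref{lem:resolution}. There is an exceptional divisor $G=\sum g_EE$, with rational constants $0\leq g_E<1$, such that $L-G$ is ample on every $F_E$. Let $t>0$ be the maximum of $(h_E-g_E)/\gamma_E$, and let $E$ attain it. Then $h_E>0$, and $t\gamma+G-h$ is effective and does not contain $E$. By \eqref{eq:gamma},
\[
(L-h)-(L-G)=-t\gamma+(t\gamma+G-h)
\]
is pseudo-effective on $F_E$. In particular, $L-h$ is big on $F_E$, so it has no nonzero map to $\sO_{F_E}$. Thus \eqref{eq:leading} embeds it in the logarithmic cotangent bundle of $F_E$. This contradicts Lemma \ref{lem:transfer} (2).
\end{proof}

\subsection{Fibers of dimension one}
We now assume that $f=1$. The next lemma has no analogue on a K3 surface, since it uses that the curves move.

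\begin{lem}\label{lem:lines}
Suppose that $C=\widetilde{F_W}$ is rational and $L\cdot C=1$. Then $\eta$ maps to zero in $H^1(C,\Omega^1_C(-L))$.
\end{lem}
\begin{proof}
A curve in $T_W$ through $[F_W]$ gives a smooth surface $g\colon S\to T$ over a smooth projective curve, with a morphism to $X$ and with $C$ as a fiber. The divisor $L$ is nef and has degree one on the fibers. So it is the pullback of $\sO(1)$ under a birational morphism $S\to\PP(g_*\sO_S(L))$. If the assertion fails, then the image of $\eta$ in $H^1(S,\omega_{S/T}(-L))$ gives a nonzero map $g_*\sO_S(L)\to\sO_T$ by duality. Its image defines a section of $g$ on which $L$ has nonpositive degree. This section is contracted in $X$. So all the curves pass through one point, contradicting Lemma \ref{lem:fibration} (3).
\end{proof}

\begin{prop}\label{prop:curves}
The case $f=1$ does not occur.
\end{prop}
\begin{proof}
\textbf{Step 1: The configuration.} Let $\sC$ be the set of very general fibers of members of $\sW$ that are joined to a given one by a finite chain. It may be infinite. A singular point of $D_{\red}$ on $C\in\sC$ is a very general point of a surface in the singular locus. By boundedness, the preimages of this surface in the normalizations $\widetilde W$ are generically \'etale over it and over $T_W$. Transversally to the surface, $D_{\red}$ is a plane curve singularity. Its branches correspond to the points above it on the curves $\widetilde{C'}$, $C'\in\sC$.

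For $C\neq C'$, let $C\cdot C'$ be the sum of the intersection multiplicities of their branches. Put $C^2=2g(\widetilde C)-2+2\delta$, where $\delta$ is the total delta invariant of the branches of $C$. Adjunction and $K_X\equiv0$ give
\[
W\cdot C=\sum_{C'\in\sC,\ C'\subset W}C'\cdot C\qquad(W\in\sW).
\]
As in \eqref{eq:gamma}, the limit $\gamma$ of the coefficients of $\Gamma$ on $\sW$ satisfies $\gamma\cdot C\leq0$ for all $C\in\sC$. By the argument of Zariski's lemma, every finite subset of $\sC$ is negative semidefinite, and every proper finite subset is negative definite.

Let $v(C)$ be the number of points of $\widetilde C$ over singular points of $D_{\red}$. As in Kodaira's classification, there are two possibilities.
\begin{enumerate}
\item[(i)] All the plane singularities are nodes, and $2g(\widetilde C)-2+v(C)\leq1$ for all $C$, except for the central curve of a configuration $\mathrm{I}_0^*$. Equality holds only if $C^2=-2$ and $v(C)=3$.
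\item[(ii)] The configuration is of type II, III, or IV.
\end{enumerate}
On a normal crossing model, \eqref{eq:leading} shows that a fiber $C$ of a component with $h_E>0$ satisfies
\begin{equation}\label{eq:sub}
h\cdot C\geq L\cdot C-\max\{0,\,2g(\widetilde C)-2+v(C)\}.
\end{equation}

\textbf{Step 2: Case (i).} Here $Y=X$. Let $\sC_0\subset\sC$ be the set of fibers of the components on which $h_E/\gamma_E$ is maximal. For $C\in\sC_0$, we have $h\cdot C\leq0$, and equality forces all neighbors of $C$ to lie in $\sC_0$. By \eqref{eq:sub}, $v(C)\geq3$.

Suppose that $\sC$ is not $\mathrm{I}_0^*$. Then $v(C)=3$ and $h\cdot C=0$ for all $C\in\sC_0$. So $\sC_0=\sC$, and all the curves are trivalent $(-2)$-curves. A curve on which the coefficient of $\gamma$ is smallest then has $\gamma\cdot C>0$, a contradiction.

If $\sC$ is $\mathrm{I}_0^*$, then the central curve $C_0$ lies in $\sC_0$, and $h\cdot C_0\geq-1$. Each of the four other curves has $h\cdot C_j\geq1$, by \eqref{eq:sub} if its coefficient is positive and trivially otherwise. This contradicts $h\cdot(2C_0+\sum C_j)=0$.

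\textbf{Step 3: Case (ii).} Blow up the singular surface and its infinitely near surfaces, as in the minimal embedded resolution of the plane singularity. The configuration becomes an exceptional rational $(-1)$-curve $C_0$ with three rational tails $C_j$. Here $C_j^2=-e_j$, and $(e_1,e_2,e_3)$ is $(2,3,6)$, $(2,4,4)$, or $(3,3,3)$. At least one tail is not exceptional. Let $E_j$ be the divisor containing $C_j$, with coefficient $h_j$. We have $h\cdot C_j=h_0-e_jh_j$ for $j>0$, and
\begin{equation}\label{eq:star}
h\cdot C_0+\sum_{j=1}^3\frac{h\cdot C_j}{e_j}=0.
\end{equation}
By \eqref{eq:sub}, every tail has $h\cdot C_j\geq0$. As $h\neq0$, this gives $h_0>0$, and then $h\cdot C_j\geq1$ for a non-exceptional tail. By \eqref{eq:star} and \eqref{eq:sub}, $h\cdot C_0=-1$. So the leading term of $u$ on $C_0$ has zero residue along $E_0$, and it induces a nowhere vanishing twisted logarithmic form on $C_0$. Thus, at the point $C_0\cap C_j$, it has nonzero residue along $E_j$.

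The residue along $E_j$ is therefore a nonzero section of $(h-L)|_{C_j}$. It is well defined also when $h_j=0$. Hence $(h-L)\cdot C_j\geq0$.

Suppose that equality holds, so that the residue trivializes $(h-L)|_{C_j}$. Since the residue along $E_0$ vanishes at $C_0\cap C_j$, the $u_\alpha$ induce local splittings of
\[
0\to\Omega^1_{C_j}\to\Omega^1_Y(\log E_j)|_{C_j}\big/(\text{forms from the base})\to\sO_{C_j}\to0.
\]
Up to sign, the class of this extension is $\deg\sO_{C_j}(E_j)=-e_j$, which is nonzero in $k$. On the other hand, it is represented by the differences of the $u_\alpha$. So it is the image of $\eta$ under
\[
H^1(X,\Omega^1_X(-L))\to H^1(C_j,\Omega^1_{C_j}(-L))\to H^1(C_j,\Omega^1_{C_j}(h-L)).
\]
In particular, $\eta$ has nonzero image in the middle group.

This is impossible if $C_j$ is exceptional. Hence $h\cdot C_j\geq1$ for all three tails. Since $\sum1/e_j=1$, equation \eqref{eq:star} forces $h\cdot C_j=1$ for all $j>0$. A non-exceptional tail then has $L\cdot C_j=1$ and $(h-L)\cdot C_j=0$. The nonvanishing just proved contradicts Lemma \ref{lem:lines}.
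\end{proof}

\subsection{Proof of main theorems}\label{subsec:main}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:reduction}, it suffices to prove \eqref{eq:three} for large $p$. Suppose that there are counterexamples in unbounded characteristics. We descend them to countable algebraically closed fields and use the conventions of Subsection \ref{subsec:bounded}.

If $d=n$, then $(X,L)$ is bounded, and \eqref{eq:three} follows from Akizuki-Nakano vanishing on the model. Let $d<n$. The first two groups in \eqref{eq:three} vanish by Propositions \ref{prop:d=0} and \ref{prop:d>0}. So there is a nonzero class $\eta\in H^1(X,\Omega_X^1(-L))$. If $n=4$, this contradicts Propositions \ref{prop:surfaces} and \ref{prop:curves}.

Finally, let $\rho=1$. Then every nonzero effective divisor is ample, so $d=0$. The divisor $D$ of Proposition \ref{prop:d=0} is nonzero, and so $X$ contains a bounded curve $C$. We obtain $1\leq D\cdot C\leq\epsilon L\cdot C$ for every constant $\epsilon>0$, a contradiction.
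\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:B}, we have $H^i(X,\sO_X(-L))=0$ for $i\leq3$ when $p>p(4,\rho)$. The assertion is the Serre dual statement.
\end{proof}

\begin{thebibliography}{BCCO}

\bibitem[ABL]{ABL} E.~Arvidsson, F.~Bernasconi, and J.~Lacini, \emph{On the Kawamata-Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

\bibitem[Ara]{Ara} D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, with an appendix by D.~Keeler, Duke Math. J. \textbf{121} (2004).

\bibitem[AZ]{AZ} P.~Achinger and M.~Zdanowicz, \emph{Non-liftable Calabi-Yau varieties in characteristic $p\geq5$}, arXiv:1710.08202.

\bibitem[BCCO]{BCCO} D.~Burek, T.~Chmiel, S.~Cynk, and M.~Oczko, \emph{A projective Calabi-Yau threefold in characteristic 5 non-liftable to characteristic 0}, arXiv:2611.15943.

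\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[BM]{BM} E.~Bierstone and P.~Milman, \emph{Functoriality in resolution of singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\bibitem[Cao]{Cao} J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

\bibitem[CTW]{CTW} P.~Cascini, H.~Tanaka, and J.~Witaszek, \emph{On log del Pezzo surfaces in large characteristic}, Compos. Math. \textbf{153} (2017).

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[Ete]{Ete} A.~Etesse, \emph{Geometric generalized Wronskians. Applications in intermediate hyperbolicity and foliation theory}, arXiv:2108.02993.

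\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[FL]{FL} M.~Fulger and B.~Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. \textbf{26} (2017).

\bibitem[Hir]{Hir} M.~Hirokado, \emph{A non-liftable Calabi-Yau threefold in characteristic 3}, Tohoku Math. J. \textbf{51} (1999).

\bibitem[Jia]{Jia} X.~Jiang, \emph{Boundedness and Kawamata-Viehweg vanishing for threefolds of Fano type in large characteristic}, arXiv:2611.32354.

\bibitem[Kaw]{Kaw} T.~Kawakami, \emph{On the Kawamata-Viehweg vanishing theorem for log Calabi-Yau surfaces in large characteristic}, arXiv:2211.08751.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KT]{KT} T.~Kawakami and H.~Tanaka, \emph{Mumford vanishing for threefolds in positive characteristic}, arXiv:2604.13823.

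\bibitem[MS]{MS} M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014).

\bibitem[Pet]{Pet} A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, arXiv:2502.13356.

\bibitem[Sch]{Sch} S.~Schr\"oer, \emph{Some Calabi-Yau threefolds with obstructed deformations over the Witt vectors}, Compos. Math. \textbf{140} (2004).

\bibitem[Tak]{Tak} Y.~Takayama, \emph{Raynaud-Mukai construction and Calabi-Yau threefolds in positive characteristic}, arXiv:1010.3449.

\bibitem[Tem]{Tem} M.~Temkin, \emph{Functorial desingularization over $\mathbf{Q}$: boundaries and the embedded case}, Israel J. Math. \textbf{224} (2018).

\bibitem[Tot]{Tot} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}, arXiv:1812.10516.

\end{thebibliography}

\end{document}
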